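\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{Global existence and blow-up in the Kaup--Broer--Kupershmidt system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kaup--Broer--Kupershmidt system is an integrable model of long water waves travelling in both directions. In its linearly well-posed version the energy is not coercive, and the spectral problem is a non-selfadjoint quadratic pencil. In this paper we determine which smooth finite energy solutions exist for all real times, with no restriction on their size. It is shown that this happens exactly when the initial pencil is nonnegative at some real value of the spectral parameter. Every other solution blows up in finite time in at least one time direction, and always at the self-similar rate. We also show that a non-real eigenvalue causes blow-up in both time directions. In particular, a fluid released from rest with elevation $\eta_0$ has a global solution if and only if $-4\partial_x^2+1+\eta_0\geq0$.
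\end{abstract}

\section{Introduction}

Long waves of small amplitude on the surface of a fluid are described by the Boussinesq systems
\begin{equation*}
\eta_t+v_x+(\eta v)_x+\mathsf a v_{xxx}-\mathsf b\eta_{xxt}=0,\qquad
v_t+\eta_x+vv_x+\mathsf c\eta_{xxx}-\mathsf d v_{xxt}=0,
\end{equation*}
studied systematically by Bona, Chen and Saut \cite{bcs}. Here $\eta$ is the elevation and $v$ is the velocity. For $\mathsf b=\mathsf c=\mathsf d=0$ one obtains the integrable system of Kaup, Broer and Kupershmidt (KBK) \cite{kaup,broer,kupershmidt}. It is linearly ill-posed for $\mathsf a>0$. We are concerned with the well-posed, or ``good'', case
\begin{equation}\label{eq:kbk}
\eta_t+v_x+(\eta v)_x-v_{xxx}=0,\qquad v_t+\eta_x+vv_x=0,\qquad x\in\R .
\end{equation}
For real data $(v_0,\eta_0)\in H^3\times H^2$ there is a unique maximal solution in $C(J;H^3\times H^2)$, where $J=(T_-,T_+)\ni0$, and its norm is unbounded near any finite endpoint of $J$ (see \cite{angulo}). The word \emph{solution}, applied to \eqref{eq:kbk}, will always have this meaning. The energy
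\begin{equation}\label{eq:energy}
E=\frac12\int\bigl(\eta^2+(1+\eta)v^2+v_x^2\bigr)\,dx
\end{equation}
is conserved, but it is not bounded below, and the condition $1+\eta>0$ is not preserved. One is thus left with the question of which large solutions are global.

Partial answers come from two sources. Angulo \cite{angulo} studied the Cauchy problem and the stability of solitary waves by PDE methods. Sattinger and Szmigielski \cite{sattinger} developed inverse scattering for the associated energy dependent Schr\"odinger operator, and obtained global solutions under restrictions on the spectral data. Explicit solutions have been constructed by algebraic methods, see for instance \cite{ivanov}. For a survey, together with a numerical study of large solutions, the reader is referred to Klein and Saut \cite{klein-saut}. Numerical evidence of blow-up in another Boussinesq system is given in \cite{bona-chen}. To our knowledge no necessary and sufficient condition for global existence has been available for \eqref{eq:kbk}, nor any description of the rate of blow-up.

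Such conditions are known for the Camassa--Holm equation \cite{mckean} and, since recently, for the Degasperis--Procesi equation \cite{luo-ye-yin}. They are stated in terms of the sign of a momentum density carried by the flow, and \eqref{eq:kbk} has no such density. Our point of departure is instead the work of Szmigielski and Zhou \cite{sz} on Degasperis--Procesi peakons. They sweep a non-selfadjoint spectral problem from the left and from the right. The two resulting Weyl functions evolve linearly whatever their poles may be, and this suffices to detect collisions without solving the inverse problem. They also find, for three peakons, that existence in one time direction forces the spectrum to be real.

We carry this idea over to the pencil
\begin{equation*}
Q(\lambda)=-4\partial_x^2+1+\eta-(\lambda-v/2)^2 .
\end{equation*}
For non-real $\lambda$ the ratio of the left and right Weyl solutions obeys a linear transport equation with a non-real speed. It therefore maps space-time locally diffeomorphically to the Riemann sphere. If the ratio had a zero and the solution stayed bounded for long enough, the whole sphere would lift to the $(x,t)$ plane, which is absurd. On the other hand, zeros must occur unless $Q(\lambda)\geq0$ for some real $\lambda$. These two facts lead to our main result: \emph{$J=\R$ if and only if the initial pencil is nonnegative at some real $\lambda$.}

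The paper is organized as follows. In Section \ref{sec:lax} we introduce the Lax pair and the Weyl solutions, and prove the lifting statement, Theorem \ref{thm:nozeros}. Section \ref{sec:apriori} contains the a priori estimates. In Section \ref{sec:spectral} we establish the existence of zeros (Theorem \ref{thm:zeros}), the rate of blow-up (Theorem \ref{thm:rate}) and the reality of the spectrum (Theorem \ref{thm:real}). Finally, in Section \ref{sec:class} we prove the criterion, Theorem \ref{thm:main}, and illustrate it by examples.

\section{Lax pair and the spectral problem}\label{sec:lax}

We write $\norm{\cdot}$ for the norm of $L^2(\R)$, a prime for the derivative in the space variable, and $\C_+$ for the open upper half-plane. The size of a solution will be measured by
\begin{equation*}
N=N(v,\eta)=\norm{\eta}^2+\norm{v'}^2+\norm{v}_{L^4}^4 .
\end{equation*}
By \eqref{eq:energy} we have $\norm v^2\leq 2E+N$, so $N$ controls the norm in $H^1\times L^2$.

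Since we will rescale solutions, it is convenient to allow a variable depth $\sigma\in[0,1]$:
\begin{equation}\label{eq:kbksigma}
\eta_t+\sigma v_x+(\eta v)_x-v_{xxx}=0,\qquad v_t+\eta_x+vv_x=0,
\end{equation}
\begin{equation}\label{eq:pencil}
Q(\lambda)=-4\partial_x^2+\sigma+\eta-(\lambda-v/2)^2 .
\end{equation}
If $(v,\eta)$ solves \eqref{eq:kbk} and $K\geq1$, then
\begin{equation}\label{eq:scaling}
K^{-1}v(x/K,t/K^2),\qquad K^{-2}\eta(x/K,t/K^2)
\end{equation}
solves \eqref{eq:kbksigma} with $\sigma=K^{-2}$. This operation divides $N$ by $K^3$ and the spectral parameter by $K$.

A \emph{potential} is a triple $(\sigma,v,\eta)$ with $\sigma\in[0,1]$, $v$ and $\eta$ real, and $N(v,\eta)<\infty$. For a potential, $v$ is bounded and tends to zero at infinity. We say that potentials $(\sigma_j,v_j,\eta_j)$ \emph{converge} to $(\sigma,v,\eta)$ if $\sigma_j\to\sigma$, $v_j\to v$ locally uniformly, and $\eta_j\to\eta$ weakly in $L^2$. Every sequence with bounded $N$ has a convergent subsequence.

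\begin{definition}
A potential is \emph{hyperbolic} if there is $\lambda\in\R$ such that $Q(\lambda)\geq0$ as a quadratic form on $C_c^\infty(\R)$.
\end{definition}

We recall two classical facts. First, for real $\lambda$ and an open interval $I$ the following are equivalent \cite[Ch.~XI]{hartman}:
\begin{itemize}
\item $Q(\lambda)\geq0$ on $C_c^\infty(I)$;
\item no nontrivial real solution of $Q(\lambda)\psi=0$ has two zeros in $I$;
\item there is a positive solution on $I$.
\end{itemize}
By the Riccati equation, the logarithmic derivative of a positive solution is bounded away from the finite endpoints of $I$.

Second, let $\lambda\in\C_+$ and $\kappa=\sqrt{\sigma-\lambda^2}$, with $\re\kappa>0$. The coefficients of \eqref{eq:pencil} tend to constants in the sense of local $L^1$ averages, so there are exponential dichotomies at both ends \cite{coppel}. Thus there are solutions $\psi_\pm$ of $Q(\lambda)\psi=0$, unique up to factors, which decay exponentially together with their derivatives as $x\to\pm\infty$. They can be chosen analytic in $\lambda$ on any closed disc in $\C_+$, and they do not vanish for $x$ near $\pm\infty$, uniformly on that disc. We call them the \emph{Weyl solutions} and put
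\begin{equation*}
W=\psi_-'\psi_+-\psi_-\psi_+',\qquad g(x;\lambda)=\frac{\psi_-\psi_+}{W},\qquad w=\frac{\psi_-}{\psi_+}.
\end{equation*}
The zeros of $W$ are the \emph{eigenvalues} in $\C_+$; those in the lower half-plane are their conjugates. Away from them $g(x;\lambda)=4\langle\delta_x,Q(\lambda)^{-1}\delta_x\rangle$. For large $\beta$ the form of $Q(i\beta)$ has a positive real part, so $\psi_\pm(x;i\beta)\neq0$. Consequently, for fixed $x$, the zeros of $\psi_\pm(x;\cdot)$ are isolated.

The system \eqref{eq:kbksigma} is the compatibility condition of the Lax pair \cite{kaup}
\begin{equation}\label{eq:lax}
Q(\lambda)\psi=0,\qquad \psi_t=a\psi_x+\tfrac14v_x\psi,\qquad a=-(\lambda+v/2).
\end{equation}
Indeed, if the first equation is written as $\psi_{xx}=U\psi$, then \eqref{eq:kbksigma} is equivalent to $U_t=2a_xU+aU_x-\frac12a_{xxx}$.

\begin{lemma}\label{lem:iso}
Along a solution the following hold.
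\begin{enumerate}
\item[(1)] For real $\lambda$, the number of zeros in $x$ of a real solution of \eqref{eq:lax} is independent of $t$. In particular the property $Q(\lambda)\geq0$ is preserved.
\item[(2)] For $\lambda\in\C_+$, the functions $\psi_\pm$ can be chosen to satisfy \eqref{eq:lax}, and then $W$ is constant.
\item[(3)] The eigenvalues in $\C_+$ are independent of $t$ and form a bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\lambda$, the second equation in \eqref{eq:lax} is a linear homogeneous ODE along the curves $\dot x=\lambda+v/2$. Their flow is a diffeomorphism of $\R$, which gives (1). In matrix form this equation reads
\begin{equation*}
\partial_t\begin{pmatrix}\psi\\ \psi_x\end{pmatrix}=
\begin{pmatrix}v_x/4&a\\ aU+v_{xx}/4&-v_x/4\end{pmatrix}\begin{pmatrix}\psi\\ \psi_x\end{pmatrix}.
\end{equation*}
The matrix is traceless, and it is bounded uniformly in $x$ on compact time intervals. This gives (2) and the invariance of eigenvalues. If $Q(\lambda)\psi=0$ and $\norm\psi=1$, then $\langle Q(\lambda)\psi,\psi\rangle=0$ is a real quadratic equation for $\lambda$. For a non-real root it yields
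\begin{equation*}
\abs\lambda^2=-4\norm{\psi'}^2-\int(\sigma+\eta-v^2/4)\abs\psi^2\leq\norm{\eta-v^2/4}_{L^\infty},
\end{equation*}
and we may evaluate this at $t=0$.
\end{proof}

The pencil is not normal, so the invariance of the spectrum does not by itself bound the resolvent. A determinant supplies the missing estimate.

\begin{lemma}\label{lem:green}
The eigenvalues of a potential are isolated in $\C_+$. Moreover, let $\mathcal F$ be a family of potentials with bounded $N$, none of which has an eigenvalue in an open set $\Omega\subset\C_+$.
\begin{enumerate}
\item[(1)] The function $g(x;\lambda)$ is bounded, uniformly over $\mathcal F$, $x\in\R$ and $\lambda$ in a compact subset of $\Omega$.
\item[(2)] If a sequence in $\mathcal F$ converges, then $g_j(x;\cdot)\to g(x;\cdot)$ locally uniformly on $\Omega$, away from the eigenvalues of the limit.
\end{enumerate}
\end{lemma}

\begin{proof}
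Let $Q_0=-4\partial_x^2+\sigma-\lambda^2$ and $A(\lambda)=(\eta-v^2/4+\lambda v)Q_0^{-1}$, so that $Q=(1+A)Q_0$. We use two inequalities in the Schatten classes $\mathfrak S_p$:
\begin{align*}
\norm{f(x)h(-i\partial_x)}_{\mathfrak S_p}&\leq C\norm f_{L^p}\norm h_{L^p}\quad(p=2,4),\\
\abs{{\det}_4(1+A)}\,\norm{(1+A)^{-1}}&\leq C\exp\bigl(C\norm A_{\mathfrak S_4}^4\bigr),
\end{align*}
see \cite[Theorem 4.1]{simon} and \cite[XI.9]{dunford}. By the first one, $\norm{A(\lambda)}_{\mathfrak S_4}$ is locally bounded on $\C_+$ and tends to zero as $\lambda\to i\infty$ along the imaginary axis, uniformly over $\mathcal F$. Hence the analytic functions $\det_4(1+A(\lambda))$ form a normal family, and no limit function vanishes identically. Their zeros are the eigenvalues, which are therefore isolated.

By the theorem of Hurwitz, the determinants are uniformly bounded away from zero on compact subsets of $\Omega$. So $Q(\lambda)^{-1}:L^2\to H^2$ is uniformly bounded there. By transposition and interpolation the same is true of $Q(\lambda)^{-1}:H^{-1}\to H^1$, which proves (1).

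In the setting of (2), any weak limit $u\in H^1$ of $Q_j(\lambda)^{-1}\delta_x$ solves $Q(\lambda)u=\delta_x$. This determines $u$ when $\lambda$ is not an eigenvalue of the limit. Thus $g_j(x;\lambda)\to g(x;\lambda)$, and Vitali's theorem completes the proof.
\end{proof}

We now turn to the time dependence. By \eqref{eq:lax} we have $w_t=aw_x$ and $w_x=W/\psi_+^2$, so that
\begin{equation}\label{eq:dw}
\frac{dw}{w}=\frac{dx+a\,dt}{g},\qquad \im a=-\im\lambda .
\end{equation}
The closedness of this form is a conservation law for $1/g$, of the kind exploited for the KdV equation by Killip and Visan \cite{killip-visan}. We will use it geometrically, by a path lifting argument in the spirit of Hadamard's global inverse function theorem.

\begin{theorem}[Absence of zeros]\label{thm:nozeros}
Let a solution of \eqref{eq:kbksigma} exist for $\abs{t-t_0}\leq T$, and let $\lambda\in\C_+$ not be an eigenvalue. Suppose that $\abs{g(x,t;\lambda)}\leq G$ on this strip and that $T>\pi G/\im\lambda$. Then $g(x,t_0;\lambda)\neq0$ for every $x$.
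\end{theorem}

\begin{proof}
Let $S=\R\times(t_0-T,t_0+T)$. Since $W\neq0$ and $a$ is not real, $w$ is a local $C^1$ diffeomorphism of $S$ into the Riemann sphere $\widehat\C$; near a pole one uses $1/w$. Suppose that $g(x_0,t_0)=0$. Replacing $w$ by $1/w$ if necessary, which only changes a sign in \eqref{eq:dw}, we may assume $w(x_0,t_0)=0$.

Let $\abs\omega<r$, $0<r\leq\infty$, be the largest disc on which there is a continuous map $F$ into $S$ with $w(F(\omega))=\omega$ and $F(0)=(x_0,t_0)$. The map $F$ is open. Along the image of a circle $\omega=\rho e^{i\vartheta}$, $\rho<r$, equation \eqref{eq:dw} gives $\abs{dx+a\,dt}\leq G\,d\vartheta$. Taking imaginary and real parts we obtain
\begin{equation*}
\abs{dt}\leq\frac{G}{\im\lambda}\,d\vartheta,\qquad \abs{dx}\leq C\,d\vartheta,
\end{equation*}
with $C$ independent of $\rho$, because $a$ is bounded on $S$. Hence $t$ oscillates by at most $\pi G/\im\lambda$ on this closed curve, and $x$ by at most $\pi C$. As $F$ is open, both coordinates attain their extrema over $\abs\omega\leq\rho$ on the boundary circle. It follows that $F$ takes all its values in one compact set $\mathcal K\subset S$.

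Let $\omega_1\in\widehat\C$ be a boundary point of the disc. The cluster set of $F$ at $\omega_1$ is a nonempty connected subset of the finite set $w^{-1}(\omega_1)\cap\mathcal K$. So it is a single point, and near $\omega_1$ the map $F$ coincides with the local inverse of $w$ at that point. If $r<\infty$, these local inverses extend $F$ to a larger disc, contrary to the choice of $r$. If $r=\infty$, they extend $F$ to a continuous open map $\widehat\C\to\R^2$. Its image would be both compact and open, which is impossible.
\end{proof}

\section{Large solutions; a priori estimates}\label{sec:apriori}

In this section $\sigma=1$. We first identify the norm which has to blow up.

\begin{lemma}\label{lem:cont}
Let $z=\eta+iv_x$. There is $c>0$ such that, for all $t\in J$,
\begin{equation*}
\min\{T_+-t,\,t-T_-\}\geq c\,(1+\norm{z(t)})^{-4/3}.
\end{equation*}
\end{lemma}

\begin{proof}
The system \eqref{eq:kbk} gives
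\begin{equation*}
z_t+iz_{xx}+(vz)_x=-\im z,\qquad \Bigl|\frac{d}{dt}\norm v^2\Bigr|=\Bigl|2\int v_x\eta\Bigr|\leq\norm z^2 .
\end{equation*}
Using $v_x=\im z$ and $\norm{z_x}_{L^4}^2\leq C\norm z_{L^\infty}\norm{z_{xx}}$, we obtain the energy estimate
\begin{equation*}
\Bigl|\frac{d}{dt}\norm z_{H^2}^2\Bigr|\leq C(1+\norm z_{L^\infty})\norm z_{H^2}^2 .
\end{equation*}
It is therefore enough to bound $\int\norm z_{L^\infty}dt$.

Choose $\theta$ with $\theta_x=v$ and $\theta_t=-(\eta+v^2/2)$. Then $u=e^{-i\theta/2}z$ satisfies
\begin{equation*}
u_t+iu_{xx}=e^{-i\theta/2}\bigl(\tfrac i2z^2-\im z\bigr).
\end{equation*}
Let $X$ be the norm of $u$ in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$ on a compact subinterval of $J$ of length $\tau$ with one endpoint at $t$. The Strichartz estimate for the Schr\"odinger equation \cite{cazenave} gives
\begin{equation*}
X\leq C\bigl(\norm{z(t)}+\tau X+\tau^{3/4}X^2\bigr).
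\end{equation*}
By continuity $X\leq C\norm{z(t)}$ as long as $\tau\leq c(1+\norm{z(t)})^{-4/3}$. The solution thus cannot cease to exist within that time.
\end{proof}

Next we show that nonnegativity of the pencil makes the energy coercive. The Riccati substitution below is the Miura map between the KBK and nonlinear Schr\"odinger hierarchies, which goes back to Jaulent and Miodek \cite{jaulent}. For the analogous link between positivity and the Miura map of the KdV equation see \cite{kpst}.

\begin{lemma}\label{lem:coercive}
Let $k\geq0$, $v\in H^1$ and $\eta\in L^2$. Suppose that $-4\partial_x^2+k^2+\eta-v^2/4\geq0$. Then, with absolute positive constants,
\begin{equation*}
N(v,\eta)\leq C_0E_k(v,\eta)+C_1k^3,\qquad E_k=\frac12\int\bigl(\eta^2+(k^2+\eta)v^2+v'^2\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Take a positive solution $\varphi$ and put $y=2\varphi'/\varphi$, $e=y^2-k^2$. Then $y$ is bounded and
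\begin{equation*}
2y'+e=\eta-v^2/4\in L^2 .
\end{equation*}
The product $y'e$ has the bounded primitive $y^3/3-k^2y$, so squaring this equation shows that $y',e\in L^2$. Hence $e\in H^1$, the function $y$ tends to $k$ or $-k$ at each end, and $\abs{\int y'e}\leq\frac43k^3$. Define
\begin{equation*}
f_1=v'-yv,\qquad f_2=2y'+v^2/2,\qquad f_3=e+v^2/4 .
\end{equation*}
Substituting $\eta=2y'+f_3$ and using $\int y'v^2=-2\int yvv'$, we find
\begin{equation*}
2E_k=\int\bigl(f_1^2+f_2^2+f_3^2\bigr)+4\int y'e .
\end{equation*}
Thus $\norm{f_2}^2+\norm{f_3}^2\leq P$, where $P=2E_k+\frac{16}3k^3$. Expanding $2y'e=(f_2-v^2/2)(f_3-v^2/4)$ gives
\begin{equation*}
\tfrac18v^4=2y'e-f_2f_3+\bigl(\tfrac14f_2+\tfrac12f_3\bigr)v^2,
\end{equation*}
and so $\norm v_{L^4}^4\leq C(P+k^3)$. The same bound follows for $\norm\eta^2$, because $\eta=f_2+f_3-v^2/2$. Finally it follows for $\norm{v'}^2$, because $\norm{v'}^2\leq2E_k+\norm\eta\norm v_{L^4}^2$.
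\end{proof}

\begin{corollary}\label{cor:global}
If the initial potential is hyperbolic, then $J=\R$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:iso} there is a real $\lambda$ with $Q(\lambda)\geq0$ for all $t\in J$. The essential spectrum of $Q(\lambda)$ begins at $1-\lambda^2$, so $\abs\lambda\leq1$. We apply Lemma \ref{lem:coercive} to $(v,\eta+\lambda v)$ with $k^2=1-\lambda^2$. Since
\begin{equation*}
2E_k(v,\eta+\lambda v)=2E+2\lambda\int\eta v+\lambda\int v^3\leq2E+3N^{1/2}\norm v,
\end{equation*}
we obtain $N\leq C(1+\norm v^2)$, with $C$ depending on $E$. But $\abs{\frac d{dt}\norm v^2}\leq N$. So $N$ is bounded on bounded time intervals, and Lemma \ref{lem:cont} applies.
\end{proof}

For an arbitrary solution, fix a nontrivial real solution $\phi$ of \eqref{eq:lax} with $\lambda=0$. It has finitely many zeros in $x$, because $1+\eta-v^2/4\to1$. Their number $n$ is independent of $t$. Let $\ell(t)\in(0,\infty]$ be the infimum of the distances between two zeros of a nontrivial real solution of $Q(0)\psi=0$ at time $t$.

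\begin{corollary}\label{cor:ell}
There is $C$, depending only on $E$ and $n$, such that $N(t)\leq C(1+\ell(t)^{-3})$ for all $t\in J$.
\end{corollary}

\begin{proof}
Let $L=\min\{1,\ell\}$. Choose smooth $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$ and $\abs{\chi_i'}\leq C/L$, such that $\chi_0$ vanishes near the zeros of $\phi$ and $\chi_1$ is supported within distance $L/4$ of them. The form of $Q(0)$ is nonnegative on each nodal interval of $\phi$ and on each interval of length $L$. The localization formula
\begin{equation*}
Q(0)[f]=Q(0)[\chi_0f]+Q(0)[\chi_1f]-\int Vf^2,\qquad V=4(\chi_0'^2+\chi_1'^2),
\end{equation*}
then shows that $Q(0)+V\geq0$. Here $\norm V^2\leq CnL^{-3}$. We apply Lemma \ref{lem:coercive} to $(v,\eta+V)$ with $k=1$. Since $E_1(v,\eta+V)\leq E+2N^{1/2}\norm V+\norm V^2$, the claim follows.
\end{proof}

\section{Three consequences of the spectral problem}\label{sec:spectral}

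This section relates the zeros of the Weyl solutions to hyperbolicity, and draws the consequences for the dynamics. The first theorem involves no time evolution. We will need it also for $\sigma=0$, when the continuous spectrum has no gap.

By a \emph{Herglotz function} we mean an analytic map of $\C_+$ into itself. Such a function $H$ has a representing measure $\nu$ on $\R$, with
\begin{equation*}
\frac{\im H(\mu)}{\im\mu}=b+\int\frac{d\nu(s)}{\abs{s-\mu}^2},\quad b\geq0,\qquad
\lim_{\varepsilon\downarrow0}\,(-i\varepsilon)H(i\varepsilon)=\nu(\{0\}).
\end{equation*}
It continues analytically, with real values, across any open interval of $\nu$-measure zero. We also use Wolff's theorem \cite{burckel}: if a Herglotz function $f$ has no fixed point in $\C_+$, then there is a unique $\alpha\in\R\cup\{\infty\}$ such that
\begin{equation}\label{eq:wolff}
\frac{\im f(\mu)}{\abs{f(\mu)-\alpha}^2}\geq\frac{\im\mu}{\abs{\mu-\alpha}^2}\qquad\text{for all }\mu\in\C_+ .
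\end{equation}
For $\alpha=\infty$ this is to be read as $\im f(\mu)\geq\im\mu$. The point $\alpha$ arising below is a zero of nonpositive type in the sense of Pontryagin space theory, and the idea of following it under a change of parameter appears in \cite{sww}. We will not need that theory.

\begin{theorem}[Existence of zeros]\label{thm:zeros}
Let a potential be non-hyperbolic, and suppose that some nontrivial real solution of $Q(0)\psi=0$ has finitely many zeros. Then there are $x\in\R$ and $\lambda\in\C_+$, not an eigenvalue, such that $g(x;\lambda)=0$.
\end{theorem}

\begin{proof}
Let $\Lambda_x$ be the set of real $\lambda$ for which $Q(\lambda)\geq0$ on $(-\infty,x)$. These sets are compact and decrease with $x$. They contain $0$ for $x$ near $-\infty$, and their intersection is empty. Hence there are a finite $Z$ and a real $\lambda_*$ such that
\begin{equation}\label{eq:Z}
\lambda_*\in\Lambda_Z,\qquad \Lambda_x=\emptyset\quad\text{for }x>Z .
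\end{equation}
For the rest of the proof we use $\mu=\lambda-\lambda_*$ as the spectral parameter. Let $\xi_x(y;\mu)$ be the solution with $\xi_x=0$, $\xi_x'=-1$ at $y=x$. By \eqref{eq:Z} the solution $\varphi=\xi_Z(\cdot\,;0)$ is positive on $(-\infty,Z)$.

Let $h$ be the logarithmic derivative of a solution at $\mu=0$ which is positive on some interval. If $\psi$ is a solution at $\mu\in\C_+$ and $\chi=(\psi'-h\psi)/\mu$, then on that interval
\begin{equation*}
\psi'=h\psi+\mu\chi,\qquad \chi'=-h\chi-\tfrac14(\mu+2\lambda_*-v)\psi,
\end{equation*}
and therefore
\begin{equation}\label{eq:green}
\bigl(\im\bar\psi\chi\bigr)'=-\im\mu\,\bigl(\abs\chi^2+\tfrac14\abs\psi^2\bigr).
\end{equation}
Take $h=\varphi'/\varphi$, $\psi=\psi_-$, and integrate from $-\infty$. For every $y<Z$ we find that $\psi_-(y;\mu)\neq0$ and that
\begin{equation*}
H_y(\mu)=\frac1\mu\Bigl(\frac{\varphi'(y)}{\varphi(y)}-\frac{\psi_-'(y;\mu)}{\psi_-(y;\mu)}\Bigr)
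\end{equation*}
is a Herglotz function.

Fix $x_0<Z<x_1$ so close together that no nontrivial real solution with $-1\leq\mu\leq1$ has two zeros in $[x_0,x_1]$. We normalize $\psi_-(x_0;\mu)=1$, write $H=H_{x_0}$, and let $\nu$ be the measure of $H$.

\medskip
\noindent{\bf Claim I.} $\nu(\{0\})=0$.

For each $y<Z$ the function $\varepsilon H_y(i\varepsilon)$ has a finite limit as $\varepsilon\downarrow0$. Taking $y=x_0$ we see that $\psi_-(\cdot\,;i\varepsilon)$ converges to a real solution $\tilde\varphi$ at $\mu=0$. Taking other values of $y$ we see that $\tilde\varphi$ has no zero in $(-\infty,Z)$. By \eqref{eq:Z} it must vanish at $Z$. So it is a multiple of $\varphi$, which means that $\varepsilon H(i\varepsilon)\to0$. This proves Claim I.

\medskip
For $x\in(Z,x_1)$ put $m_x(\mu)=\xi_x'(x_0;\mu)/\xi_x(x_0;\mu)$ and
\begin{equation*}
d(x)=m_x(0)-m_Z(0),\qquad R_x(\mu)=\frac{m_x(\mu)-m_x(0)}{\mu}.
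\end{equation*}
By Sturm's theory $d(x)>0$, and $d(x)\to0$ as $x\downarrow Z$. We apply \eqref{eq:green} on $[x_0,x)$ with $\psi=\xi_x(\cdot\,;\mu)$ and with $h$ formed from $\xi_x(\cdot\,;0)$. At the endpoint $x$ we have $\psi\to0$ while $\chi$ stays bounded. It follows that $R_x$ is a Herglotz function. It is analytic near $[-1,1]$ and depends continuously on $x$, up to $x=Z$.

Now $\psi_-(x;\mu)=0$ exactly when $\psi_-$ and $\xi_x$ have the same logarithmic derivative at $x_0$, that is, when
\begin{equation}\label{eq:fixed}
\mu\bigl(H(\mu)+R_x(\mu)\bigr)=-d(x).
\end{equation}
Equivalently, $\mu$ is a fixed point of the Herglotz function $f_x=-d(x)/(H+R_x)$.

\medskip
\noindent{\bf Claim II.} For some $x\in(Z,x_1)$ the function $f_x$ has a fixed point in $\C_+$.

Suppose not, and let $\alpha(x)$ be the point given by \eqref{eq:wolff} for $f_x$. It is unique and the inequality passes to limits, so $\alpha(x)$ is continuous in $x$. Since $f_x(i)\to0$ as $x\downarrow Z$, the inequality at $\mu=i$ shows that $\alpha(x)\to0$. Decreasing $x_1$, we may assume $\abs{\alpha(x)}<1$.

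If $\alpha(x)=0$, then \eqref{eq:wolff} at $\mu=i\varepsilon$ says that $\varepsilon\im(H+R_x)(i\varepsilon)\geq d(x)$. This contradicts Claim I. So $\alpha(x)$ has a constant sign, say positive; the other case is symmetric. Its range then contains an interval $(0,\alpha_0)$.

Let $\alpha=\alpha(x)$. At $\mu=\alpha+i\varepsilon$ the inequality \eqref{eq:wolff} implies $\im f_x\leq\abs{f_x-\alpha}\leq\varepsilon$. Hence
\begin{equation*}
\im H\leq\im(H+R_x)=\frac{d(x)\im f_x}{\abs{f_x}^2}\leq\frac{d(x)\,\varepsilon}{\abs{f_x}^2},
\end{equation*}
and letting $\varepsilon\downarrow0$ we obtain
\begin{equation}\label{eq:angular}
f_x(\alpha+i0)=\alpha,\qquad \int\frac{d\nu(s)}{(s-\alpha)^2}\leq\frac{d(x)}{\alpha^2}.
\end{equation}
We integrate the last inequality in $\alpha$ over an arbitrary compact subinterval of $(0,\alpha_0)$. As $(s-\alpha)^{-2}$ is not integrable near $\alpha=s$, this gives $\nu((0,\alpha_0))=0$. Thus $H$, and with it $\psi_-(y;\cdot)$ for every $y$, continues analytically and is real on $(0,\alpha_0)$.

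By \eqref{eq:angular}, equation \eqref{eq:fixed} holds at $\mu=\alpha(x)$ whenever $\alpha(x)<\alpha_0$. For such $x$ the solution $\psi_-(\cdot\,;\alpha(x))$ is a multiple of $\xi_x(\cdot\,;\alpha(x))$. It is therefore positive on $[x_0,x)$, and it converges to $\varphi/\varphi(x_0)$ as $x\downarrow Z$.

We show that it has no zeros to the left of $x_0$ either. Suppose $\psi_-(y;\alpha)=0$ with $y<x_0$ and $0<\alpha<\alpha_0$. Then $\alpha$ is a pole of the Herglotz function $H_y$, so it is simple and has a negative residue. This means that $\partial_\mu\psi_-/\psi_-'>0$ at $(y,\alpha)$. Consequently every such zero moves to the right as $\alpha$ decreases. It cannot reach $x_0$, where $\psi_-=1$. So it persists for all smaller $\alpha>0$, and in the limit it produces a zero of $\varphi$ in $[y,x_0]$. This is impossible.

We have found $x>Z$ and a real $\mu$ for which there is a positive solution on $(-\infty,x)$. This contradicts \eqref{eq:Z} and proves Claim II.

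\medskip
By Claim II, $\psi_-(x;\mu)=0$ for some $x$ and some $\mu\in\C_+$. This zero is isolated in $\mu$ and simple in $x$. By Rouch\'e's theorem, moving $x$ slightly moves the zero to a nearby but different value of $\mu$. Eigenvalues are isolated, so the new value is not an eigenvalue.
\end{proof}

Theorem \ref{thm:nozeros} requires a bound on $g$, and hence on $N$, over a long time. We obtain this bound from the two preceding theorems themselves, applied after rescaling. The choice of times in the proof follows the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{pqs}.

\begin{theorem}[Rate of blow-up]\label{thm:rate}
For every solution of \eqref{eq:kbk} there is a constant $C$ such that
\begin{equation}\label{eq:rate}
N(t)\leq C\,\delta(t)^{-3/2},\qquad \delta(t)=\min\{1,\,T_+-t,\,t-T_-\}.
\end{equation}
In particular, if $T_+=\infty$, the solution is bounded in $H^1\times L^2$ on $[0,\infty)$. If $T_+<\infty$, then for $t$ near $T_+$
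\begin{equation*}
c\,(T_+-t)^{-3/2}\leq\norm{\eta(t)}^2+\norm{v_x(t)}^2\leq C\,(T_+-t)^{-3/2}.
\end{equation*}
The same holds at $T_-$.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{lem:cont}, so only \eqref{eq:rate} needs proof. Let $K(t)=(1+N(t))^{1/3}$, and suppose that $T_j=\frac12K(s_j)^2\delta(s_j)\to\infty$ for some times $s_j\in J$. We claim that there are $t_j$ with $K_j=K(t_j)\geq K(s_j)$ such that
\begin{equation}\label{eq:window}
t\in J\quad\text{and}\quad K(t)\leq2K_j\qquad\text{whenever }\abs{t-t_j}\leq T_jK_j^{-2}.
\end{equation}
To see this, start at $s_j$. If the bound fails, pass to a point of the window at which $K$ is more than twice as large, and repeat. All the windows lie within distance $\frac12\delta(s_j)(1+\frac14+\cdots)=\frac23\delta(s_j)$ of $s_j$. They thus lie in a compact subset of $J$, on which $K$ is bounded, and the procedure terminates.

Note that $K_j\to\infty$. By Corollary \ref{cor:ell} we have $\ell(t_j)\leq C/K_j$. So at time $t_j$ some nontrivial real solution of $Q(0)\psi=0$ has two zeros at a distance at most $C/K_j$. We move one of them to the origin of space-time and rescale by \eqref{eq:scaling} with $K=K_j$. This produces solutions of \eqref{eq:kbksigma} with $\sigma_j\to0$ which exist and satisfy $N\leq8$ for $\abs t\leq T_j$. By Lemma \ref{lem:iso}(3), all their eigenvalues in $\C_+$ tend to zero.

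Along a subsequence, their potentials at $t=0$ converge to a potential $(0,\bar v,\bar\eta)$ with pencil $\bar Q$. After a further extraction, solutions of $Q_j(0)\psi=0$ normalized at the origin converge in $C^1_{\rm loc}$ to nontrivial solutions of $\bar Q(0)\psi=0$, whose zeros are simple. This has two consequences.
\begin{itemize}
\item The limit obtained from $\phi$ has at most $n$ zeros.
\item The two zeros chosen above remain distinct in the limit, so $\bar Q(0)$ is not nonnegative.
\end{itemize}
For real $\lambda\neq0$ the operator $\bar Q(\lambda)$ is not nonnegative either, because its essential spectrum begins at $-\lambda^2$. Theorem \ref{thm:zeros} therefore provides $x$ and a non-eigenvalue $\lambda\in\C_+$ with $\bar g(x;\lambda)=0$.

Let $\Omega$ be a small disc around $\lambda$. For large $j$ the rescaled solutions have no eigenvalues in $\Omega$. By Lemma \ref{lem:green}(2) and the theorem of Hurwitz, there are $\lambda_j\to\lambda$ with $g_j(x,0;\lambda_j)=0$. By Lemma \ref{lem:green}(1), $\abs{g_j(\cdot,t;\lambda_j)}\leq G$ for $\abs t\leq T_j$, with $G$ independent of $j$. Since $T_j\to\infty$, this contradicts Theorem \ref{thm:nozeros}.
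\end{proof}

We can now prove the counterpart of the reality theorem of \cite{sz}.

\begin{theorem}[Reality of the spectrum]\label{thm:real}
If $T_+=\infty$ or $T_-=-\infty$, then the pencil has no non-real eigenvalues.
\end{theorem}

\begin{proof}
Let $T_+=\infty$; the other case is the same. Suppose that $\lambda_0\in\C_+$ is an eigenvalue. Let $D\subset\C_+$ be a closed disc centered at $\lambda_0$ which contains no other eigenvalue. By Theorem \ref{thm:rate} and Lemma \ref{lem:green}(1), $g$ is bounded for $x\in\R$, $t\geq0$ and $\lambda\in\partial D$. By Theorem \ref{thm:nozeros} we can then fix a time at which $\psi_\pm(x;\lambda)\neq0$ for all $x\in\R$ and $\lambda\in\partial D$.

At that time the number of zeros of $\psi_\pm(x;\cdot)$ in $D$ is independent of $x$. It is zero for $x$ near $\pm\infty$. Hence, for every $x$, the function $1/g=W/(\psi_-\psi_+)$ is analytic on $D$ and vanishes at $\lambda_0$.

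On the other hand, as $x\to\infty$ the translates of the potential converge to $(1,0,0)$. Lemma \ref{lem:green}(2) shows that $1/g(x;\lambda)\to\sqrt{1-\lambda^2}$ uniformly on $\partial D$, and hence on $D$. The limit does not vanish at $\lambda_0$, a contradiction.
\end{proof}

\section{Large solutions; classification}\label{sec:class}

The goal of this section is to read the lifespan off the initial data.

\begin{theorem}\label{thm:main}
Let $(v_0,\eta_0)\in H^3\times H^2$. The solution of \eqref{eq:kbk} exists for all $t\in\R$ if and only if there is a real $\lambda$ such that
\begin{equation}\label{eq:criterion}
\int\Bigl(4f'^2+\bigl[1+\eta_0-(\lambda-v_0/2)^2\bigr]f^2\Bigr)dx\geq0\qquad\text{for all real }f\in H^1(\R).
\end{equation}
In that case the solution is bounded in $H^1\times L^2$, uniformly in time.
\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{cor:global}. Conversely, let $J=\R$. By Theorem \ref{thm:rate}, $N$ is bounded on $\R$. Let $\lambda\in\C_+$ not be an eigenvalue. By Lemmas \ref{lem:iso} and \ref{lem:green}, $g(\cdot,\cdot\,;\lambda)$ is bounded on $\R^2$, so by Theorem \ref{thm:nozeros} it has no zeros. The solution $\phi$ has finitely many zeros, and Theorem \ref{thm:zeros} now shows that the initial potential is hyperbolic.
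\end{proof}

For two natural classes of data the same criterion decides existence for positive times alone.

\begin{corollary}\label{cor:forward}
\mbox{}
\begin{enumerate}
\item[(1)] Let $v_0=0$. If $-4\partial_x^2+1+\eta_0\geq0$, then $J=\R$. Otherwise both $T_+$ and $T_-$ are finite.
\item[(2)] Let $v_0$ and $\eta_0$ be even. Then $T_+=\infty$ if and only if \eqref{eq:criterion} holds for some real $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) we have $Q(\lambda)=Q(0)-\lambda^2$. If $Q(0)$ is not nonnegative, it has an eigenvalue $-\beta^2<0$. Then $i\beta$ is an eigenvalue of the pencil and Theorem \ref{thm:real} applies. In case (2) the symmetry $(x,t)\mapsto(-x,-t)$ of \eqref{eq:kbk} gives $T_-=-T_+$.
\end{proof}

Our results are collected in Table \ref{table:1}.

\begin{table}[ht]
\caption{Initial pencil, lifespan and growth}
\centering
\begin{tabular}{l l l}
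\hline\hline
Initial pencil & Lifespan & $\norm\eta^2+\norm{v_x}^2$\\
\hline
hyperbolic & $J=\R$ & bounded\\
non-hyperbolic & $T_+$ or $T_-$ finite & $\asymp\abs{T_\pm-t}^{-3/2}$ at each finite end\\
with a non-real eigenvalue & $T_+$ and $T_-$ finite & $\asymp\abs{T_\pm-t}^{-3/2}$ at both ends\\
\hline
\end{tabular}
\label{table:1}
\end{table}

\begin{remark}
Suppose the initial pencil is non-hyperbolic, has no non-real eigenvalue, and the data have no symmetry. Theorem \ref{thm:main} then asserts blow-up in at least one time direction, but it does not say in which. We have not resolved this point.
\end{remark}

\begin{example}
Consider a depression released from rest: $v_0=0$ and $\eta_0=-A\sech^2(x/L)$. For $A=1+2/L$ the function $\sech^{L/2}(x/L)$ is a positive, square integrable solution of $Q(0)\psi=0$. Hence the solution of \eqref{eq:kbk} is global for $A\leq1+2/L$, and it blows up at a finite positive time for $A>1+2/L$. Thus an initially negative depth $1+\eta_0$ does not by itself cause blow-up.
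\end{example}

\begin{example}
Suppose that $1+\eta_0\geq0$ and
\begin{equation*}
\sup_x\Bigl(\frac{v_0}2-\sqrt{1+\eta_0}\Bigr)\leq\inf_x\Bigl(\frac{v_0}2+\sqrt{1+\eta_0}\Bigr).
\end{equation*}
For $\lambda$ between these two numbers the bracket in \eqref{eq:criterion} is nonnegative. The solution is therefore global, however large its energy.

Positive depth alone is not enough. Let $\eta_0=0$ and $v_0=V(x/L)$, where $V\in H^3$ is even and $\sup V-\inf V>4$. There are $\varepsilon>0$ and two fixed intervals such that, for each real $\lambda$, we have $(\lambda-V/2)^2\geq1+\varepsilon$ on one of them. So for large $L$ the condition \eqref{eq:criterion} fails for every $\lambda$. By Corollary \ref{cor:forward}, this initially flat surface develops a singularity at a finite positive time. If instead $\sup V-\inf V\leq4$, the solution is global for every $L$.
\end{example}

\end{document}
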